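\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\mathop{\mathrm{avg}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of Anisotropic Porous Medium Type Equations]
{Homogenization of Anisotropic Degenerate Porous Medium Type Equations\\ in Stationary Ergodic Media}
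\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization of degenerate parabolic equations in double divergence form, $u_t=\sum_{i,j}\po_{ij}A_{ij}(\frac x\ve,f(\frac x\ve,u))$, in a general stationary ergodic medium. The matrix $\po_vA(y,v)$ is uniformly elliptic, while the pressure $f(y,u)$ is only nondecreasing in $u$, so that porous medium and Stefan nonlinearities are allowed. The cell problem is a nonlinear equation with no variational structure and, in general, no explicit solutions. We show that it has exactly one stationary solution with each prescribed mean, and that these solutions determine a deterministic effective equation of the same type. The domain may be unbounded and the initial data need only converge weakly. We also obtain strong correctors. The result extends, in stationary media, both the isotropic theory for $u_t=\Delta f(\frac x\ve,u)$ and the forward equation form of the linear theorem of Papanicolaou and Varadhan.
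\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The subject of this paper is the limit $\ve\to0$ in the anisotropic porous medium type equation
\begin{equation}\label{e1.1}
u_t=\sum_{i,j=1}^n\po^2_{x_ix_j}A_{ij}\bigl(\tfrac x\ve,v\bigr),\qquad v=f\bigl(\tfrac x\ve,u\bigr),
\end{equation}
posed in $Q=\Om\times(0,\infty)$. Here $n\ge2$, and $\Om$ is either $\R^n$ or an open set, bounded or not, with $C^2$ boundary. We write $D^2:A$ for the right-hand side and call $v$ the pressure. The two nonlinearities play different roles.
\begin{itemize}
\item The function $f(y,\cdot)$ carries the degeneracy. It is nondecreasing and locally Lipschitz. Its derivative may vanish at isolated points, as in the porous medium equation, or on intervals depending on $y$, as in the Stefan problem.
\item The matrix $A(y,v)=\int_0^va(y,s)\,ds$ carries the anisotropy. The matrix $a$ is symmetric and uniformly elliptic.
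\end{itemize}
Apart from smoothness and growth requirements, these are the equations $u_t=D^2:\mathsf A(\frac x\ve,u)$, $\mathsf A(y,0)=0$, in which $\po_u\mathsf A\ge0$ may vanish on any set but has comparable eigenvalues; one takes $f=\operatorname{tr}\mathsf A$. We impose
\begin{equation}\label{e1.2}
u(\cdot,0)=u_0^\ve\quad\text{in }\Om,\qquad v=0\quad\text{on }\po\Om\times(0,\infty).
\end{equation}
The fields $a$ and $f$ are stationary and ergodic in $y$, with no mixing assumption. The precise hypotheses are (h1) and (h2) in Section~\ref{S:2}.

Our first result, Theorem~\ref{T:cell}, solves the cell problem. For each $p\in\R$ there is exactly one integrable stationary field $V_p$ with
\begin{equation}\label{e1.3}
D^2:A(y,V_p(y))=0\quad\text{in }\R^n,\qquad \E V_p=p,
\end{equation}
and the graphs of these fields foliate $\R^n\times\R$. Let $g(y,\cdot)$ be the right-continuous inverse of $f(y,\cdot)$, and put
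\begin{equation}\label{e1.4}
U_p=g(\cdot,V_p),\qquad \bar g(p)=\E U_p,\qquad \bar A(p)=\E A(\cdot,V_p).
\end{equation}
With $\bar f$ the continuous inverse of $\bar g$, the effective problem is
\begin{equation}\label{e1.5}
\bar u_t=D^2:\bar A(\bar f(\bar u)),\qquad \bar u(\cdot,0)=u_0,\qquad \bar f(\bar u)=0\ \text{ on }\po\Om\times(0,\infty).
\end{equation}

The main results, Theorems~\ref{T:A} and~\ref{T:B}, assert that almost surely
\[
u_0^\ve\wto u_0\qquad\Longrightarrow\qquad u^\ve(t)\wto\bar u(t)\quad\text{for every }t\ge0,
\]
and that the pressure has the corrector $V_{\bar f(\bar u(x,t))}(\frac x\ve)$. Theorem~\ref{T:A} applies to all weak solutions whose pressures lie between two fixed leaves of the foliation, with no decay at infinity. Theorem~\ref{T:B} applies to all data that converge weakly in $L^1(\Om)$. In neither theorem do the data have to be well prepared, or even of two-scale form.

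For an illustration take $A=a(y)v$ and $f=|u|^{\gamma-1}u$, $\gamma\ge1$. Then $V_p=p\,m$, where $m$ is the invariant density of the operator $a:D^2$, and the limit equation is
\[
\bar u_t=\frac{\E(am)}{(\E m^{1/\gamma})^\gamma}:D^2\bigl(|\bar u|^{\gamma-1}\bar u\bigr).
\]
When $a$ depends on $v$, the leaves are in general not proportional to one another, and the effective anisotropy may change with the density. The comparability of the eigenvalues cannot simply be dropped. For $u_t=\po_{x_1}^2(\alpha(\frac{x_2}\ve)u)$ with $\alpha>0$ nonconstant, the limit $\E\exp(t\alpha\po_{x_1}^2)u_0$ is not given by a semigroup.

Two special cases of \eqref{e1.1} have been studied at length. The first is the isotropic case $A=vI$, where $V_p=p$. Ambrosio, Frid and Silva \cite{AFS} and Frid and Silva \cite{FS} treated it in ergodic algebras. The latter paper, which is our starting point, allows either unbounded domains and well-prepared data, or general data, bounded domains and regular algebras. Patrizi \cite{Pa} treated stationary ergodic media with well-prepared data. For Stefan problems whose flux is monotone in $\nabla v$, see \cite{Dam,Vi} in the periodic case and Frid, Silva and Versieux \cite{FSV} in ergodic algebras. The second special case is the linear one, $A=a(y)v$ and $f=u$. It is dual to the theorem of Papanicolaou and Varadhan \cite{PV} and Yurinskii \cite{Yu}; see \cite{AFL} for its quantitative theory. We know of no earlier homogenization theorem for \eqref{e1.1} with a nonlinear cell problem.

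The methods used in those two cases do not carry over. The pressure now oscillates with amplitude of order one, so it is not bounded in $H^1$. There is no monotonicity in $H^{-1}$. The dual equation is degenerate and has coefficients that depend on the solution.

We proceed as follows. Stationary solutions of the cell problem are ordered by a coupling argument in the spirit of Liggett \cite{Li}; compare \cite{DGR}. Their means form a closed set. In related one-dimensional problems this set may have gaps \cite{KY}. Here gaps are excluded by the scale invariant estimates of Fabes and Stroock \cite{FaSt}. We then describe a solution by the label $P^\ve(x,t)$ of the leaf on which its pressure lies, and write entropy inequalities relative to the leaves. This use of steady states goes back to \cite{ES,Dal,AFS}. The entropy dissipation makes $P^\ve$ almost constant at distances of order $\ve$. The main difficulty is to exclude oscillations at the scales between $\ve$ and $1$, the analogue of the two-block estimate of \cite{GPV}. For this we cut the solution between two nearby leaves and average it at the microscopic scale. The resulting function is nearly two-valued, and it solves a \emph{constant coefficient} heat equation up to a measure and to derivatives of functions that are small in $L^1$. A weak type estimate then gives compactness, much as in the averaging lemmas of \cite{LPT}. Summing over thin layers shows that the limit has finite energy, and uniqueness follows by the methods of Carrillo \cite{Ca} and Chen and Perthame \cite{CP}.

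Unlike \cite{FS}, we do not allow a slow variable in $f$. Also, our statements hold for almost every realization. For an ergodic algebra this means almost every point of the associated compact space, which need not include a prescribed point.

Section~\ref{S:2} contains the hypotheses and the elliptic estimates, and Section~\ref{S:3} solves the cell problem. Section~\ref{S:4} deals with existence for \eqref{e1.1} and uniqueness for \eqref{e1.5}. The two homogenization theorems are proved in Sections~\ref{S:5} and~\ref{S:6}.

\section{Stationary Ergodic Media and Steady Solutions}\label{S:2}

Let $(\KK,\mm)$ be a probability space with a jointly measurable, measure preserving, ergodic action $(T_y)$ of $\R^n$. A jointly measurable field $\xi(y,\omega)$ is \emph{stationary} if, for each $y$, $\xi(y,\omega)=\xi(0,T_y\omega)$ almost surely. We usually omit $\omega$. We write $\xi^\ve(x)=\xi(x/\ve)$, and $\avg_B$ for the average over $B$. If $\E|\xi|<\infty$, the ergodic theorems (see \cite[Chapter 7]{JKO}) give
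\begin{equation}\label{eerg}
\xi^\ve\wto\E\xi\ \text{ weakly in $L^1_\loc$, almost surely},\qquad
\lim_{R\to\infty}\E\,|\avg_{B_R}\xi-\E\xi|=0 .
\end{equation}
In particular, $\xi^\ve$ is locally equi-integrable along any sequence $\ve\to0$.

Put $n'=n/(n-1)$. The following hypotheses are in force throughout, with deterministic constants.
\begin{enumerate}
\item[{\bf(h1)}] $a(y,v,\omega)=a(0,v,T_y\omega)$ is measurable and symmetric, $\lambda I\le a\le\Lambda I$ with $\lambda>0$, and the first and second derivatives of $a$ in $(y,v)$ are bounded by $L$.
\item[{\bf(h2)}] $f(y,u,\omega)=f(0,u,T_y\omega)$ is measurable. It is nondecreasing and locally Lipschitz in $u$, uniformly in $(y,\omega)$. Moreover $f(y,0)=0$ and $|u|\le L(1+|f(y,u)|^{n'})$.
\end{enumerate}
The condition $f(y,0)=0$ is a normalization, since adding a function of $x/\ve$ to $u$ does not change $u_t$. The function $g(y,v)=\max\{u:f(y,u)=v\}$ is strictly increasing in $v$ and tends to $\pm\infty$ with $v$, uniformly in $y$. It satisfies $|g|\le L(1+|v|^{n'})$, and $f(y,u)\le v$ if and only if $u\le g(y,v)$. The hypotheses are preserved by the \emph{reflection} $(u,v)\mapsto(-u,-v)$, which replaces $a,f$ by $a(y,-v)$, $-f(y,-u)$.

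For $v\in H^1_\loc$ define the flux
\[
J(v)=\dv A(y,v(y))=a(y,v)\nabla v+\beta(y,v),\qquad \beta=\dv_yA .
\]
We call $v$ a \emph{steady solution} if $\dv J(v)=0$. If $w=v-\tilde v$, then
\begin{equation}\label{ediff}
J(v)-J(\tilde v)=a(y,v)\nabla w+rw,\qquad |r|\le C(1+|\nabla\tilde v|).
\end{equation}
Let $H_\s(s)=\min\{1,s_+/\s\}$. By Young's inequality,
\begin{equation}\label{ekato}
(J(v)-J(\tilde v))\cdot\nabla H_\s(w)\ge\Bigl(\frac{\lambda}{2\s}|\nabla w|^2-C\s(1+|\nabla\tilde v|^2)\Bigr)\one_{\{0<w<\s\}} .
\end{equation}
Also, as $\s\to0$,
\begin{equation}\label{eflux}
H_\s(w)(J(v)-J(\tilde v))\to\dv\bigl(A(y,v\vee\tilde v)-A(y,\tilde v)\bigr)\quad\text{in }L^2_\loc .
\end{equation}

\begin{lemma}\label{L:steady}
Let $v,\tilde v$ be steady solutions in $B_{R+1}$.
\begin{enumerate}
\item[(i)] The norm of $v$ in $C^{1,1/2}(B_R)$ is bounded in terms of $R$ and $\|v\|_{L^1(B_{R+1})}$.
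\item[(ii)] If $w=v-\tilde v\ge0$, then $\sup_{B_R}w\le C\inf_{B_R}w$, where $C$ depends on $R$ and on $\|\tilde v\|_{L^1(B_{R+1})}$.
\item[(iii)] In a ball, each $C^1$ boundary datum is taken by exactly one steady solution of class $H^1$. This solution is nondecreasing in the datum and depends continuously on it in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ediff} with $\tilde v=0$, the function $v$ solves a linear divergence form equation with uniformly bounded coefficients. The De Giorgi--Moser and Schauder estimates \cite[Chapter 8]{GT} give (i). Then (ii) is Harnack's inequality for \eqref{ediff}.

For (iii), recall from \cite{Dr} that the Dirichlet problem for $\dv(\tilde a\nabla v+rv)=0$, with $\tilde a$ uniformly elliptic and $r$ bounded, is uniquely solvable. Its $H^1$ bound depends on the coefficients only through their bounds. Schauder's fixed point theorem gives existence. If $v\le\tilde v$ on the boundary, we test with $H_\s(w)$ and obtain from \eqref{ekato}
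\[
\int|\nabla H_\s(w)|^2\le C\int_{\{0<w<\s\}}(1+|\nabla\tilde v|^2)\to0 .
\]
Hence $w\le0$, by Poincar\'e's inequality. Continuity follows from uniqueness and the $H^1$ bound.
\end{proof}

The difference of two steady solutions also satisfies $D^2:(bw)=0$. Here $b=\int_0^1a(y,\tilde v+sw)\,ds$ is locally Lipschitz and $\lambda I\le b\le\Lambda I$. Unlike Lemma~\ref{L:steady}, the next result holds uniformly at all scales.

\begin{theorem}[cf.\ \cite{FaSt}]\label{T:FaSt}
There are $C,\alpha>0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $b$ be symmetric and Lipschitz with $\lambda I\le b\le\Lambda I$. Let $0\le w\in H^1(B_{4r})$ satisfy $D^2:(bw)=0$. Then, for all $\delta>0$,
\[
\bigl(\avg_{B_r}w^{n'}\bigr)^{1/n'}\le C\avg_{B_r}w,\qquad
\bigl|B_r\cap\{w<\delta\avg_{B_r}w\}\bigr|\le C\delta^\alpha|B_r| .
\]
\end{theorem}

The first inequality and the doubling property of $w$ are proved in \cite[Section 2]{FaSt} for smooth $b$, and they pass to Lipschitz $b$ by approximation. The second is the resulting $A_\infty$ property \cite{CF}.

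\section{The Cell Problem}\label{S:3}

\begin{theorem}\label{T:cell}
There are stationary fields $V_p$, $p\in\R$, with $V_0=0$ and $\E V_p=p$, that have the following properties.
\begin{enumerate}
\item[(i)] Almost surely, all the $V_p$ are steady solutions in $\R^n$, the map $p\mapsto V_p$ is continuous into $C^1_\loc$, and $V_p\to\pm\infty$ locally uniformly as $p\to\pm\infty$. For each $y$, the function $p\mapsto V_p(y)$ is strictly increasing and has a positive derivative almost everywhere.
\item[(ii)] For $p<q$ and $\delta>0$,
\begin{equation}\label{emom}
\E(V_q-V_p)^{n'}\le C(q-p)^{n'},\qquad \mm\bigl(V_q-V_p<\delta(q-p)\bigr)\le C\delta^\alpha .
\end{equation}
\item[(iii)] Every integrable stationary steady solution with mean $p$ equals $V_p$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We begin with ordering. Let $(a,v,\tilde v)$ have a translation invariant law, not necessarily ergodic, where $v,\tilde v$ are steady solutions in $\R^n$ with finite first moments. Put $B=A(\cdot,v\vee\tilde v)-A(\cdot,\tilde v)$. Testing with $H_\s(v-\tilde v)\phi$ and using \eqref{ekato} and \eqref{eflux}, we find $\int B:D^2\phi\ge0$ for all $0\le\phi\in C_c^\infty$. The expectation of this integral is $\E B:\int D^2\phi=0$. Hence $D^2:B=0$ almost surely; that is, $v\vee\tilde v$ is a steady solution. By Lemma~\ref{L:steady}(ii) and symmetry, almost surely one of the relations
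\[
v\equiv\tilde v,\qquad v>\tilde v,\qquad v<\tilde v
\]
holds in all of $\R^n$. These three events are invariant. By the ergodic theorem, the spatial means of $v$ and $\tilde v$ are almost surely in the same relation as the functions.

2. Let $\mathcal H$ be the compact metric space of coefficient fields obeying the bounds in (h1), with locally uniform convergence. Let $\mathbb P$ be the law of $a$ on $\mathcal H$. Suppose that $\pi$ is an ergodic invariant law of a pair $(a,v)\in\mathcal H\times C(\R^n)$. Suppose also that its first marginal is $\mathbb P$, that $v$ is a steady solution, and that $\int|v(0)|\,d\pi<\infty$. Take two copies $v,\tilde v$ that are conditionally independent given $a$. The triple has an invariant law, and $v,\tilde v$ have the same spatial mean. By step~1, $v=\tilde v$. Thus $v$ is a measurable function of $a$.

Let $\PP$ be the set of means of the integrable stationary steady solutions that are functions of $a$. By step~1, each $p\in\PP$ belongs to just one such solution $V_p$, these solutions are strictly ordered, and (iii) holds for $p\in\PP$. Clearly $0\in\PP$. Applying Theorem~\ref{T:FaSt} to $V_q-V_p$ and letting $r\to\infty$ gives \eqref{emom} for $p,q\in\PP$. The set $\PP$ is closed, by monotone convergence and Lemma~\ref{L:steady}(i).

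3. Let $p\in\PP$, and let $q>p$ be an element of $\PP$ or $+\infty$. We claim that $\PP$ meets $(p,q)$. When $q=\infty$, every mention of $V_q$ below is to be omitted. Fix $l\in(p,q)$. Fix also a realization for which the empirical laws of the translates of $(a,V_p,V_q)$ over $B_r$, and the averages of $V_p,|V_p|,V_q$ over $B_r$, converge to their expected values.

Solve the Dirichlet problem in $B_{5r}$ with datum $V_p+s(V_q-V_p)$, $0\le s\le1$. If $q=\infty$, use the datum $V_p+s$, $s\ge0$. The solution $v_r$ satisfies $V_p\le v_r\le V_q$. For large $r$ we can choose $s$ so that
\[
\avg_{B_r}v_r=l .
\]
For finite $q$ this follows from continuity in $s$. For $q=\infty$ we must also check that the average is unbounded in $s$. Test the equation $D^2:(bw)=0$ for $w=v_r-V_p$ with $\psi=e^{-N|y|^2}-e^{-25Nr^2}$. For large $N$ we have $b:D^2\psi\ge0$ outside $B_1$, and therefore
\[
C\int_{B_1}w\ge-\int_{B_{5r}}w\,b:D^2\psi\ge\lambda s\int_{\po B_{5r}}|\nabla\psi| ,
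\]
as required.

Extend $v_r$ continuously from $B_{4r}$ to $\R^n$. Let $\pi_r$ be the law of the translate of $(a,V_p,V_q,v_r)$ by a point uniformly distributed in $B_r$. Since $\avg_{B_r}|v_r|$ is bounded, Lemma~\ref{L:steady}(i) shows that these laws are tight. Any limit $\pi$ as $r\to\infty$ is invariant, and its first three components have the law of $(a,V_p,V_q)$. Its last component $v$ is an integrable steady solution. Theorem~\ref{T:FaSt}, applied to $v_r-V_p$ and to $V_q-v_r$, gives
\[
\pi\bigl(v(0)-V_p(0)<\delta\bigr)+\pi\bigl(V_q(0)-v(0)<\delta\bigr)\le C_{p,l,q}\,\delta^\alpha .
\]
So $V_p(0)<v(0)<V_q(0)$ almost surely. Because $\mathbb P$ is ergodic, almost every ergodic component of the law of $(a,v)$ has first marginal $\mathbb P$. Almost every component is also integrable and satisfies the same strict inequalities. By step~2, such a component gives an element of $\PP\cap(p,q)$.

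Since $\PP$ is closed and contains $0$, the claim implies $[0,\infty)\subset\PP$. By reflection, $\PP=\R$.

4. It remains to choose a version for which (i) holds. Fix the fields with rational index and put $V_p=\inf\{V_q:q>p,\ q\in\mathbb Q\}$. By \eqref{emom},
\[
\E\sum_{|j|\le Mk}\bigl(V_{(j+1)/k}(0)-V_{j/k}(0)\bigr)^{n'}\le CMk^{1-n'}\to0\qquad(k\to\infty).
\]
Hence $p\mapsto V_p(0)$ almost surely has no jumps. The second estimate in \eqref{emom} shows that $V_p(0)\to\pm\infty$. Together with Fatou's lemma, it also shows that, for fixed $p$, the event $\{\po_pV_p(0)=0\}$ has probability at most $C\delta^\alpha$ for every $\delta$. By Fubini's theorem, almost surely $\po_pV_p(0)>0$ for almost every $p$. Lemma~\ref{L:steady}(i),(ii) transfers these properties from $y=0$ to all $y$ and gives the continuity in $C^1_\loc$.
\end{proof}

\begin{lemma}\label{L:eff}
The functions defined in \eqref{e1.4} satisfy
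\[
\lambda(q-p)I\le\bar A(q)-\bar A(p)\le\Lambda(q-p)I\qquad(p<q).
\]
The function $\bar g$ is finite, strictly increasing and right-continuous, and it tends to $\pm\infty$ at $\pm\infty$. Its inverse $\bar f$ is nondecreasing and locally Lipschitz, with $\bar f(0)=0$.
\end{lemma}

\begin{proof}
The bounds for $\bar A$ follow from (h1) and the ordering. The fields $U_p$ are integrable by (h2) and \eqref{emom}, and the properties of $\bar g$ follow by monotone convergence. Since $\bar g(0-)\le0\le\bar g(0)$, we have $\bar f(0)=0$.

Let $-M\le p<q\le M$. By \eqref{emom} there are $N$ and $\delta$, depending only on $M$, such that with probability at least $1/2$ we have both $|U_{\pm M}|\le N$ and $V_q-V_p\ge\delta(q-p)$. Let $L_N$ be the Lipschitz constant of $f$ on $[-N,N]$. Then $\bar g(q)-\bar g(p)\ge\delta(q-p)/(2L_N)$.
\end{proof}

From now on $\omega$ is fixed in a set of full measure. On this set Theorem~\ref{T:cell}(i) holds, and the first limit in \eqref{eerg} holds for the countably many stationary fields used below, both for the equation and for its reflection. These fields are built from $a$, $f$ and rational parameters. The set therefore depends neither on $\Om$ nor on the data.

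\section{Some Results about Anisotropic Porous Medium Type Equations}\label{S:4}

The following definition and lemma apply both to \eqref{e1.1}--\eqref{e1.2} and to \eqref{e1.5}. In the first case $J=\dv A(\frac x\ve,v)$. In the second, $v=\bar f(u)$ and $J=\bar a(v)\nabla v$, where $\bar a=\bar A'$. The relations \eqref{ekato} and \eqref{eflux} hold at scale $\ve$, with $C$ depending on $\ve$. This is harmless, because we always let $\s\to0$ first.

\begin{definition}\label{D:weak}
Let $u_0\in L^\infty_\loc(\bar\Om)$. A function $u\in L^\infty_\loc(\bar Q)$ is a \emph{weak solution} if its pressure satisfies $\z v\in L^2(0,T;H_0^1(\Om))$ for all $T>0$ and $\z\in C_c^\infty(\R^n)$, and
\[
\int_Q(u\phi_t-J\cdot\nabla\phi)+\int_\Om u_0\,\phi(\cdot,0)=0\qquad\text{for all }\phi\in C_c^\infty(\Om\times\R).
\]
We always use the representative of $u$ that is weakly continuous in time.
\end{definition}

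\begin{lemma}[cf.\ \cite{AL}]\label{L:chain}
Let $u$ be a weak solution and $0\le\phi\in C_c^\infty(\R^{n+1})$. Let $\Theta(x,v)$ be locally Lipschitz and nondecreasing in $v$. Assume that $\Theta(x,0)=0$ or that $\supp\phi\subset\Om\times\R$. Let $\eta(x,u)$ be a locally bounded primitive in $u$ of $\Theta(x,f(\frac x\ve,u))$, or of $\Theta(x,\bar f(u))$ in the case of \eqref{e1.5}. Then
\[
\int_Q\eta(x,u)\phi_t+\int_\Om\eta(x,u_0)\phi(\cdot,0)\ge\int_QJ\cdot\nabla\bigl(\Theta(x,v)\phi\bigr).
\]
\end{lemma}

\begin{proof}
Put $u(t)=u_0$ for $t<0$. By convexity,
\[
\eta(x,u(t))-\eta(x,u(t-\tau))\le\Theta(x,v(t))\,(u(t)-u(t-\tau)).
\]
By the equation, $u(t)-u(t-\tau)=\dv\int_{(t-\tau)_+}^tJ$. Multiply by $\phi/\tau$, integrate over $Q$, and let $\tau\to0$.
\end{proof}

Although $\bar a$ is only known to be measurable, weak solutions of the effective problem are unique. The treatment of the flat parts of $\bar f$ follows \cite{Ca}, and that of the anisotropy follows \cite{CP}.

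\begin{theorem}[Uniqueness]\label{T:uniq}
Problem \eqref{e1.5} has at most one bounded weak solution for each $u_0\in L^\infty(\Om)$. Two such solutions satisfy $\|u(t)-\tilde u(t)\|_{L^1(\Om)}\le\|u_0-\tilde u_0\|_{L^1(\Om)}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
1. Write $P=\bar f(u)$. For $t<0$ put $u=u_0$. For $\xi\in\R$ and $k=\bar f(\xi)$ define, in $\Om\times\R$,
\[
\mu_\xi=-\po_t(u-\xi)_++D^2:\bigl[(\bar A(P)-\bar A(k))\one_{\{P>k,\ t>0\}}\bigr].
\]
We claim that $\mu_\xi\ge0$. Let $[\xi_-,\xi_+]=\bar f^{-1}(k)$. Lemma~\ref{L:chain}, with $\Theta=H_\s(P-k)$ and with $\Theta=H_\s(P-k+\s)$, gives $\mu_{\xi_+}\ge0$ and $\mu_{\xi_-}\ge0$. The function $Y=(u-\xi_-)_+-(u-\xi_+)_+$ satisfies $\po_tY=\mu_{\xi_+}-\mu_{\xi_-}\le\mu_{\xi_+}$. Mollifying and passing to the limit, we get $\po_t(Y-c)_+\le\mu_{\xi_+}$ for every constant $c$. Since
\[
(u-\xi)_+=(u-\xi_+)_++(Y-\xi+\xi_-)_+,
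\]
the claim follows.

Consequently $\limsup_{t\to0}\int(u(t)-\xi)_+\phi\le\int(u_0-\xi)_+\phi$ for all $\xi$ and all $\phi\ge0$. By reflection, the same holds for negative parts. Approximating $u_0$ by simple functions, we conclude that $u(t)\to u_0$ in $L^1_\loc$ as $t\to0$.

2. Consider $u(x,t)$ and $\tilde u(y,s)$, with pressures $P,\tilde P$ bounded by $M$. Put $B=(\bar A(P)-\bar A(\tilde P))\one_{\{P>\tilde P\}}$, and let $0\le\phi\in C_c^\infty(Q\times Q)$. Let $E$ be the countable set of jumps of $\bar g$. Where $\tilde P(y,s)\in E$, we use step~1 with $\xi=\tilde u(y,s)$. Elsewhere we use Lemma~\ref{L:chain} with $\Theta=H_\s(P-\tilde P(y,s))$. Integration in $(y,s)$ and dominated convergence give
\[
\int(u-\tilde u)_+\phi_t+B:D_x^2\phi\ge\limsup_{\s\to0}\int_{\{\tilde P\notin E\}}H_\s'(P-\tilde P)\,|\bar a^{1/2}(P)\nabla_xP|^2\phi .
\]
The analogous inequality holds in the variables $(y,s)$. Now $\nabla P=0$ almost everywhere on $\{P\in E\}$, and likewise for $\tilde P$. Hence the sum of the two right-hand sides is at least the upper limit of
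\[
2\int H_\s'(P-\tilde P)\,\bar a^{1/2}(P)\nabla_xP\cdot\bar a^{1/2}(\tilde P)\nabla_y\tilde P\,\phi
=2\int\sum_{i,j}K^\s_{ij}(P,\tilde P)\,\po_{x_i}\po_{y_j}\phi,
\]
where
\[
K^\s(p,q)=\int_{-M}^p\int_{-M}^qH_\s'(k-l)\,\bar a^{1/2}(k)\bar a^{1/2}(l)\,dl\,dk .
\]
By Lebesgue's differentiation theorem, $K^\s(p,q)\to\bar A(p\wedge q)-\bar A(-M)$ boundedly. Since $\bar A(P\wedge\tilde P)=\bar A(P)-B$, we obtain
\[
\int(u-\tilde u)_+(\phi_t+\phi_s)+\sum_{i,j}B_{ij}(\po_{x_i}+\po_{y_i})(\po_{x_j}+\po_{y_j})\phi\ge0 .
\]
Concentrating $\phi$ on the diagonal in the usual way gives $\po_t(u-\tilde u)_+\le D^2:B$ in $Q$.

3. Let $d$ be the distance to $\po\Om$. Let $\Phi$ be smooth and concave on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. Since $B$ has zero trace, we may test the last inequality with $\phi\,\Phi(jd)$, where $0\le\phi\in C_c^\infty(\R^n\times(0,\infty))$. The term containing $j^2\Phi''$ is nonpositive, because $B\ge0$. The other terms containing derivatives of $\Phi$ are bounded by $Cj\int_{\supp\phi\cap\{d<1/j\}}|B|$, which tends to zero. So the inequality holds for test functions that do not vanish on $\po\Om$.

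By Lemma~\ref{L:eff}, $|B|\le C(u-\tilde u)_+$. With $\phi_\delta=\exp(-\delta\sqrt{1+|x|^2})$, $0<\delta\le1$, Gronwall's lemma and step~1 give
\[
\int_\Om(u-\tilde u)_+(t)\,\phi_\delta\le e^{C\delta t}\int_\Om(u_0-\tilde u_0)_+\,\phi_\delta .
\]
Exchanging $u$ and $\tilde u$ and letting $\delta\to0$ proves both assertions.
\end{proof}

We construct solutions of \eqref{e1.1}--\eqref{e1.2} by the implicit Euler scheme. Fix $\ve$, and let $\Om_j=\Om\cap B_j$ and $\tau=1/j$. Define $u_j$, piecewise constant in time and zero outside $\Om_j$, by $u_j(t)=u_0\one_{\Om_j}$ for $t\le0$ and
\begin{equation}\label{escheme}
u_j(t)-\tau\dv J(v_j(t))=u_j(t-\tau),\qquad v_j(t)=f(\tfrac x\ve,u_j(t))\in H_0^1(\Om_j).
\end{equation}
We call $u$ an \emph{Euler solution} if, along some subsequence, $u_j(t)\wto u(t)$ weakly in $L^1_\loc(\bar\Om)$ for every $t\ge0$. Uniqueness at fixed $\ve$ will not be needed, since our theorems hold for every choice of solution.

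\begin{theorem}[Existence]\label{T:exist}
The scheme is well defined for locally bounded data. It is a contraction in $L^1$, and thus extends to $u_0\in L^1(\Om)$.
\begin{enumerate}
\item[(i)] Let $M\ge0$ and $U^\ve_{-M}\le u_0\le U^\ve_M$. Then every subsequence of $(u_j)$ has a further subsequence converging to an Euler solution. This limit is a weak solution and obeys the same bounds.
\item[(ii)] Every $u_0\in L^1(\Om)$ has an Euler solution.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $\ve=1$.

1. We solve $u-\tau\dv J(v)=F$ in $\Om_j$, for bounded $F$. Choose $N\ge1$ with $U_{-N+1}\le F\le U_N$ in $\Om_j$. Let $Tv$ be the truncation of $v$ between $V_{-N}$ and $V_N$, and let $g_\s(x,v)=\s^{-1}\int_v^{v+\s}g(x,s)\,ds$. Schauder's theorem gives $v_\s\in H_0^1(\Om_j)$ with
\[
g_\s(x,Tv_\s)-\tau\dv\bigl(a(x,Tv_\s)\nabla v_\s+\beta(x,Tv_\s)\bigr)=F .
\]
Testing with $(v_\s-V_N)_+$ and $(V_{-N}-v_\s)_+$ shows that $Tv_\s=v_\s$ for small $\s$. Along a subsequence, $v_\s\to v$ weakly in $H_0^1$ and almost everywhere, and $g_\s(x,v_\s)\wto u$. Then $g(x,v-)\le u\le g(x,v)$, that is, $v=f(x,u)$.

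2. Let $(u,v)$ and $(\tilde u,\tilde v)$ be bounded solutions with right-hand sides $F,\tilde F$. Assume that $v,\tilde v\in H^1(\Om_j)$ and $(v-\tilde v)_+\in H_0^1(\Om_j)$. By \eqref{ekato},
\[
\int_{\{v>\tilde v\}}(u-\tilde u)\le\int_{\{v>\tilde v\}}(F-\tilde F).
\]
Interior regularity and (h1) give $A(x,v)-A(x,\tilde v)\in H^2_\loc$. The second derivatives of this function vanish almost everywhere on $\{v=\tilde v\}$, so that $u-\tilde u=F-\tilde F$ there. Hence $\int(u-\tilde u)_+\le\int(F-\tilde F)_+$. This gives uniqueness, contraction, and comparison with the fixed points $U_{\pm M}$.

3. In case (i), the $u_j$ are locally uniformly bounded. Testing \eqref{escheme} with $\z^2v_j$ and using the convexity of $\int_0^uf$, we bound $\z v_j$ in $L^2(0,T;H_0^1)$. Therefore
\[
\|u_j(t)-u_j(s)\|_{H^{-1}(D)}\le C(|t-s|+\tau)^{1/2}\qquad\text{for }D\Subset\Om,\ s,t\le T .
\]
Along a subsequence, $u_j\to u$ in $H^{-1}(D)$, locally uniformly in time. For $0\le\phi\in C_c^\infty(Q)$ it follows that
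\[
\int|v_j-f(x,u)|^2\phi\le C\int(u_j-u)(v_j-f(x,u))\phi\to0 .
\]
So $u$ is a weak solution. For (ii), truncate $u_0$ between $U_{-M}$ and $U_M$. Then use (i), a diagonal subsequence and the contraction property.
\end{proof}

\section{Homogenization of Anisotropic Porous Medium Type Equations:\\ Confined initial data}\label{S:5}

Let $\ve$ run through a sequence tending to zero. A family of weak solutions $u^\ve$ of \eqref{e1.1}--\eqref{e1.2} is \emph{confined} if there is an integer $M$ such that the pressures of $u^\ve$ and of $u_0^\ve$ lie between $V^\ve_{-M}$ and $V^\ve_M$ for all $\ve$. In that case $U^\ve_{-M-1}\le u^\ve\le U^\ve_M$. By Theorem~\ref{T:exist}(i), data obeying such bounds generate a confined family. If $a=I$, all uniformly bounded data obey such bounds.

Fix a confined family. Let $p^\ve(x,\cdot)$ be the inverse of $p\mapsto V_p^\ve(x)$, and let
\[
P^\ve=p^\ve(x,v^\ve)\in[-M,M].
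\]
For $0\le k\le M$ put
\[
z_k^\ve=(u^\ve-U_k^\ve)_+,\qquad
B_k^\ve=\bigl(A(\tfrac x\ve,v^\ve)-A(\tfrac x\ve,V_k^\ve)\bigr)\one_{\{P^\ve>k\}},
\]
and
\[
\DD^\ve=\one_{\{P^\ve>0\}}\,\bigl|\nabla v^\ve-(\nabla V_k^\ve)|_{k=P^\ve}\bigr|^2\,\liminf_{\s\to0}\frac{P^\ve-p^\ve(x,v^\ve-\s)}{\s}.
\]
We extend $v^\ve,P^\ve,z_k^\ve,B_k^\ve,\DD^\ve$ by zero to $\R^{n+1}\setminus Q$. We shall study $P^\ve_+$; the negative part is handled by reflection.

\begin{lemma}[Entropy production]\label{L:entropy}
The distribution $\nu_k^\ve=\po_tz_k^\ve-D^2:B_k^\ve$ is a Radon measure on $\R^{n+1}$. For each compact set $K$,
\[
|\nu_k^\ve|(K)\le C_K,\qquad\int_K\DD^\ve\le C_K,
\]
where $C_K$ is independent of $\ve$ and of $k\in[0,M]$.
\end{lemma}

\begin{proof}
Let $w_k=v^\ve-V_k^\ve$ and $0\le\phi\in C_c^\infty(\R^{n+1})$. Since $V_k\ge0$, Lemma~\ref{L:chain} applies with $\Theta=H_\s(w_k)$. We subtract the equation of $V_k^\ve$, tested with $H_\s(w_k)\phi$, and use \eqref{ekato}. This gives
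\begin{equation}\label{eprod}
\frac{\lambda}{2\s}\int_{\{0<w_k<\s\}}|\nabla w_k|^2\phi\le R_{k,\s}.
\end{equation}
For fixed $\ve$, the numbers $R_{k,\s}$ are bounded uniformly in $k$ and $\s\le1$. By \eqref{eflux}, they converge as $\s\to0$ to
\[
\langle\mu_k,\phi\rangle:=\int z_k^\ve\phi_t+B_k^\ve:D^2\phi+\int_\Om(u_0^\ve-U_k^\ve)_+\phi(\cdot,0).
\]
Thus $\mu_k\ge0$, and $\nu_k^\ve=\one_\Om(u_0^\ve-U_k^\ve)_+\delta_{t=0}-\mu_k$. The functions $z_k^\ve$, $|B_k^\ve|$ and $(u_0^\ve-U_k^\ve)_+$ are bounded by $U_M^\ve+CV_M^\ve$. Hence \eqref{eerg} gives $\langle\mu_k,\phi\rangle\le C_\phi$, and the first estimate follows.

Now integrate \eqref{eprod} over $k\in[0,M]$. At a point where $P^\ve>0$, the condition $0<w_k<\s$ means that $p^\ve(x,v^\ve-\s)<k<P^\ve$. Moreover, $\nabla V_k^\ve(x)$ is continuous in $k$. We use Fatou's lemma on the left and dominated convergence on the right to get
\[
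\frac\lambda2\int\DD^\ve\phi\le\int_0^M\langle\mu_k,\phi\rangle\,dk\le MC_\phi .\qedhere
\]
\end{proof}

For a function $F$ write $[F]_r(x,t)=\avg_{B_r(x)}F(\cdot,t)$.

\begin{lemma}[Local equilibrium]\label{L:local}
For every compact set $K$ and every integer $R\ge1$,
\begin{equation}\label{eloc}
\lim_{\ve\to0}\int_K\avg_{x'\in B_{R\ve}(x)}|P^\ve_+(x',t)-P^\ve_+(x,t)|\,dx\,dt=0 .
\end{equation}
Moreover, let $\chi$ be Lipschitz and let $\xi$ be $U_k$ or $A(\cdot,V_k)$, with $k$ rational. Then
\begin{equation}\label{eav}
\lim_{R\to\infty}\limsup_{\ve\to0}\bigl\|[\xi^\ve\chi(P^\ve_+)]_{R\ve}-(\E\xi)\,\chi(P^\ve_+)\bigr\|_{L^1(K)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
1. For $y_0\in\R^n$, let $\kappa$ be the inverse of $k\mapsto V_k(y_0)$. It is locally absolutely continuous, because $\po_kV_k(y_0)>0$ almost everywhere. Fix a rational $\delta>0$. Call $y_0$ \emph{good} if
\[
\int_0^{V_M(y_0)}(\kappa'-N)_+\le\delta
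\qquad\text{and}\qquad
\frac1N\le\frac{V_l(y)-V_k(y)}{V_l(y_0)-V_k(y_0)}\le N
\]
for all $0\le k<l\le M$ and $y\in B_{2R}(y_0)$. The indicator function of the bad points is stationary. By Lemma~\ref{L:steady}(ii), its expectation $\epsilon_N$ tends to zero as $N\to\infty$.

2. Suppose that $y_0=x_0/\ve$ is good, and work in the ball $B=B_{2R\ve}(x_0)$ at a fixed time. Let $W(x,s)=V^\ve_{\kappa(s)}(x)$ and $S=\kappa^{-1}(P_+^\ve)$, so that $v^\ve_+=W(x,S)$. The function $W$ is Lipschitz in $x$, and $N^{-1}\le\po_sW\le N$. Hence $S\in H^1(B)$ for almost every time, and
\[
|S(x')-S(x)|\le N\,|v^\ve_+(x')-W(x',S(x))| .
\]
It follows that $|\nabla S|\le N|\nabla v^\ve-(\nabla V_k^\ve)|_{k=P^\ve}|$ almost everywhere on $\{P^\ve>0\}$. On the same set, for small $\s$,
\[
P^\ve-p^\ve(x,v^\ve-\s)\ge\kappa(S)-\kappa(S-\s/N).
\]
The gradient of $S$ vanishes almost everywhere on the preimage of any null set. Thus $\DD^\ve\ge N^{-3}\kappa'(S)|\nabla S|^2$ almost everywhere in $B$.

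The function $Y=\int_0^S\min\{\kappa',N\}$ therefore satisfies $|\nabla Y|^2\le N^4\DD^\ve$ and $|Y-P_+^\ve|\le\delta$. By Poincar\'e's inequality,
\[
\avg_{x,x'\in B}|P_+^\ve(x,t)-P_+^\ve(x',t)|\le2\delta+CR\ve N^2(\avg_B\DD^\ve)^{1/2}.
\]
At bad points the left-hand side is at most $M$. Integrate in $(x_0,t)$ over a compact neighborhood of $K$. The result controls the integral in \eqref{eloc}, since any two points with $|x-x'|<R\ve$ lie in $B_{2R\ve}(x_0)$ for all $x_0\in B_{R\ve}(x)$. By Lemma~\ref{L:entropy} and \eqref{eerg}, the upper limit in \eqref{eloc} is at most $C_K(\delta+M\epsilon_N)$. Let $N\to\infty$ and then $\delta\to0$.

3. By \eqref{eloc} and the equi-integrability of $\xi^\ve$, we may replace $[\xi^\ve\chi(P^\ve_+)]_{R\ve}$ in \eqref{eav} by $[\xi^\ve]_{R\ve}\,\chi(P^\ve_+)$. Finally, $\int_K|[\xi^\ve]_{R\ve}-\E\xi|$ converges to $|K|\,\E|\avg_{B_R}\xi-\E\xi|$, which tends to zero as $R\to\infty$.
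\end{proof}

The next lemma does not involve the medium. It is what controls the intermediate scales. Let $\Upsilon(s)=\min\{1,(2s-\frac12)_+\}$, so that $\Upsilon=0$ for $s\le\frac14$ and $\Upsilon=1$ for $s\ge\frac34$.

\begin{lemma}[Nearly two-valued solutions]\label{L:layer}
Let $c>0$, and let $b$ be a constant symmetric matrix with $\lambda I\le b\le\Lambda I$. Let $\theta:\R^{n+1}\to\{0,1\}$ be measurable. Let $X_0\in L^1_\loc$ be scalar and $X\in L^1_\loc$ be symmetric matrix valued, and assume that $\nu=c\,\po_tX_0-D^2:X$ is a Radon measure. For $\z\in C_c^\infty(\R^{n+1})$ with $0\le\z\le1$, define
\[
G=\Gamma*\bigl(\z\nu+c\,\z_tX_0+X:D^2\z-2\dv(X\nabla\z)\bigr),
\]
where $\Gamma$ is the forward fundamental solution of $c\,\po_t-b:D^2$. Then $\Upsilon(G)=\theta$ on $\{\z=1\}\setminus N$, for a set $N$ with
\begin{equation}\label{eN}
|N|\le C\int\z\,\bigl(|X_0-\theta|+|X-b\theta|\bigr).
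\end{equation}
If $X$ is bounded, then also
\begin{equation}\label{eG}
\int|\nabla\Upsilon(G)|^2\le C\int\z\,d|\nu|+C\int\bigl(c|\z_tX_0|+|X||D^2\z|+|X|^2|\nabla\z|^2\bigr).
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda$. In particular, it does not depend on $c$.
\end{lemma}

\begin{proof}
The distribution convolved with $\Gamma$ equals $c\,\po_t(\z X_0)-D^2:(\z X)$. Therefore
\[
G-\z\theta=\Gamma*\Bigl(c\,\po_t\bigl(\z(X_0-\theta)\bigr)-D^2:\bigl(\z(X-b\theta)\bigr)\Bigr).
\]
Convolution with $c\,\po_t\Gamma$ or with $D^2\Gamma$ is a parabolic singular integral, and so is of weak type $(1,1)$ \cite{FR}. Rescaling time shows that the constant does not depend on $c$. We apply this to the mollified identity. Since $G\in L^1_\loc$, Fatou's lemma gives \eqref{eN} with $N=\{|G-\z\theta|>\frac14\}$.

For \eqref{eG}, write $(c\,\po_t-b:D^2)G=F_0+\dv F_1$ with $F_1=-2X\nabla\z$. By mollification and lower semicontinuity we may assume that $F_0,F_1\in C_c^\infty$. Multiply by $\Upsilon(G)$ and integrate over $\R^n\times(-\infty,T)$. The time derivative contributes a nonnegative term, and $\Upsilon'$ takes the values $0$ and $2$. Hence
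\[
\tfrac\lambda2\|\nabla\Upsilon(G)\|_2^2\le\|F_0\|_1+\|F_1\|_2\|\nabla\Upsilon(G)\|_2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T:A}
Assume {\rm(h1)} and {\rm(h2)}. For each $u_0\in L^\infty(\Om)$, problem \eqref{e1.5} has exactly one bounded weak solution $\bar u$. Moreover, there is a set of realizations of full measure, independent of $\Om$ and of the data, on which the following holds.

Let $u^\ve$ be a confined family of weak solutions of \eqref{e1.1}--\eqref{e1.2}, with $u_0^\ve\wto u_0$ weakly in $L^1_\loc(\bar\Om)$. Then $u^\ve(t)\wto\bar u(t)$ weakly in $L^1_\loc(\bar\Om)$ for every $t\ge0$. With $\bar P=\bar f(\bar u)$, we also have
\begin{align}
v^\ve(x,t)-V_{\bar P(x,t)}(\tfrac x\ve)&\to0\quad\text{in }L^1_\loc(\bar Q),\label{ecorv}\\
\bigl(u^\ve(x,t)-U_{\bar P(x,t)}(\tfrac x\ve)\bigr)\one_{\{\bar g\text{ is continuous at }\bar P(x,t)\}}&\to0\quad\text{in }L^1_\loc(\bar Q).\label{ecoru}
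\end{align}
\end{theorem}

If $f$ is strictly increasing in $u$, then $\bar g$ is continuous and the indicator function in \eqref{ecoru} equals one. In general it cannot be removed, because oscillations of the data within a flat part of $f$ may persist.

\begin{proof}
1. We first prove that $P^\ve$ is precompact in $L^1_\loc(\R^{n+1})$. Fix $\z$ as in Lemma~\ref{L:layer}, and let $K=\supp\z$. After passing to a subsequence, the images of Lebesgue measure on $K$ under $P^\ve_+$ converge weakly to a measure $\Pi$ on $[0,M]$. Let $k\in(0,M)$ satisfy $\Pi(\{k\})=0$, and put $\theta^\ve=\one_{\{P^\ve>k\}}$.

Given a small $h>0$, choose rational numbers with $k<k_1<k_2<k+h$, and set
\begin{gather*}
Z^\ve=z_{k_1}^\ve-z_{k_2}^\ve,\qquad B^\ve=B_{k_1}^\ve-B_{k_2}^\ve,\\
\rho=U_{k_2}-U_{k_1},\qquad\mathsf M=A(\cdot,V_{k_2})-A(\cdot,V_{k_1}).
\end{gather*}
By monotonicity,
\begin{equation}\label{esand}
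\begin{gathered}
\rho^\ve\one_{\{P^\ve>k_2\}}\le Z^\ve\le\rho^\ve\one_{\{P^\ve>k_1\}},\\
\mathsf M^\ve\one_{\{P^\ve>k_2\}}\le B^\ve\le\mathsf M^\ve\one_{\{P^\ve>k_1\}} .
\end{gathered}
\end{equation}
We apply Lemma~\ref{L:layer} to $\theta^\ve$, with
\[
c=\frac{\E\rho}{k_2-k_1},\quad b=\frac{\E\mathsf M}{k_2-k_1},\quad
X_0=\frac{[Z^\ve]_{R\ve}}{\E\rho},\quad X=\frac{[B^\ve]_{R\ve}}{k_2-k_1}.
\]
The choice of $c$ and $b$ is admissible by Lemma~\ref{L:eff}. The measure $\nu$ is the spatial average of $(\nu^\ve_{k_1}-\nu^\ve_{k_2})/(k_2-k_1)$ over balls of radius $R\ve$. For fixed $h$ and $R$, the quantities $|\nu|(K)$, $\|X_0\|_{L^1(K)}$ and $\|X\|_{L^1(K)}$ are bounded in $\ve$. The kernels $\Gamma$ and $\nabla\Gamma$ are locally integrable in $\R^{n+1}$. Hence the corresponding functions $G^\ve$, and with them $\Upsilon(G^\ve)$, form a precompact set in $L^1(K)$.

Choose Lipschitz functions $\chi_\pm$ with
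\[
\one_{(k+h,\infty)}\le\chi_-\le\one_{(k_2,\infty)}\le\one_{(k_1,\infty)}\le\chi_+\le\one_{(k,\infty)} .
\]
Insert them in \eqref{esand}, average, and use \eqref{eav}. Both $\chi_\pm(P^\ve_+)$ agree with $\theta^\ve$ unless $k\le P^\ve\le k+h$. Therefore
\[
\limsup_{R\to\infty}\limsup_{\ve\to0}\int_K\bigl(|X_0-\theta^\ve|+|X-b\theta^\ve|\bigr)\le C\,\Pi([k,k+h]),
\]
where $C$ does not depend on $h$. By \eqref{eN}, for large $R$ and all small $\ve$, the function $\theta^\ve$ lies within distance $C\,\Pi([k,k+h])+h$ of a precompact subset of $L^1(\{\z=1\})$. This distance tends to zero with $h$. So the sequence $\theta^\ve$ is itself precompact in that space.

Only countably many levels $k$ were excluded. Thus $P^\ve_+$ is approximated, uniformly and independently of $\ve$, by finite linear combinations of such functions $\theta^\ve$. It is therefore precompact. By reflection, so is $P^\ve$.

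2. Pass to a subsequence along which $P^\ve\to P$ almost everywhere and $u^\ve\wto u$ weakly in $L^1_\loc(\bar Q)$. Let $k<l$ be rational, and let $E$ be a bounded measurable subset of $Q\cap\{k<P<l\}$. Outside a subset of $E$ whose measure tends to zero,
\begin{equation}\label{esand2}
U_k^\ve\le u^\ve\le U_l^\ve,\qquad V_k^\ve\le v^\ve\le V_l^\ve .
\end{equation}
All these functions are equi-integrable. Hence \eqref{eerg} gives $\bar g(k)\le u\le\bar g(l)$ on $E$. In the same way, every weak limit of $A(\frac x\ve,v^\ve)$ lies between $\bar A(k)$ and $\bar A(l)$ on $E$. It follows that $u$ is bounded, that $P=\bar f(u)$, and that $A(\frac x\ve,v^\ve)\wto\bar A(P)$. Therefore
\begin{equation}\label{every}
\int_Q\bigl(u\phi_t+\bar A(P):D^2\phi\bigr)+\int_\Om u_0\,\phi(\cdot,0)=0\qquad\text{for }\phi\in C_c^\infty(\Om\times\R).
\end{equation}

3. To apply Theorem~\ref{T:uniq} we need $\nabla P\in L^2_\loc(\R^{n+1})$. Along a further subsequence, for all rational $k\in[0,M]$, the functions $z_k^\ve$ and $B_k^\ve$ converge weakly in $L^1_\loc$ to limits $z_k$ and $B_k$. The measures $\nu_k=\po_tz_k-D^2:B_k$ are locally bounded, uniformly in $k$.

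Let $1/h$ be an integer. For $0\le j<M/h$, put $k_j=jh$ and
\begin{gather*}
c_j=\frac{\bar g(k_{j+1})-\bar g(k_j)}h,\qquad b_j=\frac{\bar A(k_{j+1})-\bar A(k_j)}h,\qquad\theta_j=\one_{\{P>k_j\}},\\
X_{0,j}=\frac{z_{k_j}-z_{k_{j+1}}}{hc_j},\qquad X_j=\frac{B_{k_j}-B_{k_{j+1}}}h .
\end{gather*}
Passing to the limit in \eqref{esand}, written for the levels $k_j,k_{j+1}$, we find $0\le X_{0,j}\le1$, $0\le X_j\le b_j$, and
\[
|X_{0,j}-\theta_j|+|X_j-b_j\theta_j|\le C\,\one_{\{k_j\le P_+\le k_{j+1}\}} .
\]
Let $O'\Subset O$ be bounded open subsets of $\R^{n+1}$, and choose $\z\in C_c^\infty(O)$ equal to one on $O'$. Lemma~\ref{L:layer} provides functions $G_j$ and sets $N_j$. Each point belongs to at most two of the layers $\{k_j\le P_+\le k_{j+1}\}$, and $h\sum_jc_j=\bar g(M)-\bar g(0)$. Hence
\[
\sum_j|N_j|\le C|O|,\qquad
h^2\sum_j\|\nabla\Upsilon(G_j)\|_2^2\le C\,\varpi_h(\supp\z)+C_{\z,M}\,h,
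\]
where $\varpi_h=h\sum_{j=0}^{M/h}|\nu_{k_j}|$. These measures are locally bounded uniformly in $h$. Along a sequence $h\to0$, chosen independently of $O$ and $\z$, they converge weakly to a Radon measure $\varpi$.

Let $P_h=h\sum_j\Upsilon(G_j)$. On $O'$ we have $|P_h-P_+|\le h+h\sum_j\one_{N_j}$, so $P_h\to P_+$ in $L^1(O')$. On $O'\setminus N_j$ the function $\Upsilon(G_j)$ takes only the values $0$ and $1$, so its spatial gradient vanishes almost everywhere there. By the Cauchy--Schwarz inequality,
\[
\int_{O'}|\nabla P_h|\le h\sum_j|N_j|^{1/2}\|\nabla\Upsilon(G_j)\|_2
\le C|O|^{1/2}\bigl(\varpi_h(\supp\z)+C_{\z,M}\,h\bigr)^{1/2}.
\]
Let $h\to0$, and then let $O'$ increase to $O$. We find that $\nabla P_+$ is a measure, and that
\[
|\nabla P_+|(O)\le C\,|O|^{1/2}\,\varpi(O)^{1/2}\qquad\text{for all bounded open sets }O .
\]
By outer regularity, this measure is absolutely continuous. Differentiating over balls, we see that $|\nabla P_+|^2$ is bounded by a multiple of the density of the absolutely continuous part of $\varpi$. Thus $\nabla P_+\in L^2_\loc(\R^{n+1})$. By reflection, the same holds for $\nabla P$.

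4. Since $P$ vanishes outside $Q$ and $\po\Om$ is of class $C^2$, step~3 shows that $\z P\in L^2(0,T;H_0^1(\Om))$ for all $\z\in C_c^\infty(\R^n)$. Together with \eqref{every}, this says that $u$ is a bounded weak solution of \eqref{e1.5}. It is unique by Theorem~\ref{T:uniq}, so the whole sequence converges. For $\phi\in C_c^\infty(\Om)$, the functions $t\mapsto\int u^\ve(t)\phi$ are equi-Lipschitz. With the equi-integrability of $u^\ve(t)$, this gives weak convergence at every time.

For the correctors, let $E\subset Q$ be bounded and measurable, and let $\delta>0$. Split $E$ into finitely many pieces, on each of which $\bar P-\delta<k<\bar P<l<\bar P+\delta$ for some rational $k,l$. By \eqref{esand2},
\begin{align*}
\limsup_{\ve\to0}\int_E|v^\ve-V_{\bar P}(\tfrac x\ve)|&\le2\delta|E|,\\
\limsup_{\ve\to0}\int_E|u^\ve-U_{\bar P}(\tfrac x\ve)|&\le\int_E\bigl(\bar g(\bar P+\delta)-\bar g(\bar P-\delta)\bigr).
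\end{align*}
Letting $\delta\to0$ proves \eqref{ecorv} and \eqref{ecoru}.

Finally, any $u_0\in L^\infty(\Om)$ can be written as $\vartheta\bar g(M)+(1-\vartheta)\bar g(-M)$, with $M$ large and $0\le\vartheta(x)\le1$. The data $\vartheta U_M^\ve+(1-\vartheta)U_{-M}^\ve$ converge weakly to $u_0$ and generate a confined family. This proves existence for \eqref{e1.5}.
\end{proof}

\section{Homogenization of Anisotropic Porous Medium Type Equations:\\ General integrable initial data}\label{S:6}

No uniform pointwise bounds are available for the leaves $V_p$, so even bounded data need not be confined. We now remove this restriction. By Theorems~\ref{T:uniq} and~\ref{T:A}, the solution operators of \eqref{e1.5} are $L^1$ contractions on $L^1\cap L^\infty(\Om)$. We denote by $\bar S(t)$ their continuous extensions to $L^1(\Om)$.

\begin{theorem}\label{T:B}
Assume {\rm(h1)} and {\rm(h2)}. There is a set of realizations of full measure, independent of $\Om$ and of the data, on which the following holds.

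Let $u_0^\ve\wto u_0$ weakly in $L^1(\Om)$, and let $u^\ve$ be any Euler solution of \eqref{e1.1}--\eqref{e1.2}. Then
\[
u^\ve(t)\wto\bar u(t):=\bar S(t)u_0\quad\text{weakly in }L^1_\loc(\bar\Om),\qquad\text{for every }t\ge0 .
\]
Moreover, $v^\ve-V_{\bar f(\bar u)}(\frac x\ve)\to0$ in measure on bounded subsets of $Q$.
\end{theorem}

\begin{proof}
1. For an integer $M\ge1$, let $u^\ve_{0,M}$ be the truncation of $u_0^\ve$ between $U^\ve_{-M}\le0$ and $U_M^\ve\ge0$. For every $N$,
\[
\|u_0^\ve-u^\ve_{0,M}\|_1\le\int_{\{|u_0^\ve|>N\}\cup\{|x|>N\}}|u_0^\ve|
+N\,\bigl|B_N\cap\{\min(U_M^\ve,-U^\ve_{-M})<N\}\bigr| .
\]
By the Dunford--Pettis theorem, the first term is small for large $N$, uniformly in $\ve$. The second term converges as $\ve\to0$ to $N|B_N|\,\mm(\min(U_M,-U_{-M})<N)$, which tends to zero as $M\to\infty$. Thus
\[
\delta_M:=\limsup_{\ve\to0}\|u_0^\ve-u^\ve_{0,M}\|_1\to0\qquad(M\to\infty).
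\]
Along a subsequence, $u^\ve_{0,M}\wto u_{0,M}\in L^1\cap L^\infty(\Om)$ for every $M$, and $\|u_{0,M}-u_0\|_1\le\delta_M$.

2. Apply Theorem~\ref{T:exist}(i) to the data $u^\ve_{0,M}$, along the subsequence of the scheme that defines $u^\ve$. We obtain a confined family $u_M^\ve$. By contraction and weak lower semicontinuity,
\[
\|u^\ve(t)-u_M^\ve(t)\|_1\le\|u_0^\ve-u^\ve_{0,M}\|_1 .
\]
Theorem~\ref{T:A} gives $u_M^\ve(t)\wto\bar u_M(t):=\bar S(t)u_{0,M}$, and $\|\bar u_M(t)-\bar u(t)\|_1\le\delta_M$. Letting $M\to\infty$ proves the first assertion. The limit does not depend on the subsequence.

3. The functions $u^\ve(t)$ and $u^\ve_M(t)$ are uniformly bounded in $L^1(\Om)$, and $f$ is locally Lipschitz uniformly in $y$. So $v^\ve-v_M^\ve$ tends to zero locally in measure as $\ve\to0$ and then $M\to\infty$. Likewise, $\bar f(\bar u_M)\to\bar f(\bar u)$ locally in measure. Let $P,P'$ be bounded measurable functions on a bounded set $E$. Monotonicity in $p$ and \eqref{eerg} give
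\[
\int_E|V_P(\tfrac x\ve)-V_{P'}(\tfrac x\ve)|\to\int_E|P-P'| .
\]
We use this with $P=\bar f(\bar u)$ and $P'=\bar f(\bar u_M)$, after discarding a set of small measure on which $\bar u$ is large. Together with \eqref{ecorv} for the family $u_M^\ve$, it gives the second assertion.
\end{proof}

\end{document}
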